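\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\conf}{\mathfrak{conf}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\dS}{{\mathrm{dS}}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}

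\begin{document}

\title{Sharp conditions for gluing black holes into de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite collections of Kerr--de~Sitter black holes can be glued into prescribed points of the future conformal boundary of de~Sitter space, in every spacetime dimension $n+1\geq4$. Hintz constructed such vacuum spacetimes for $n=3$ under balance conditions on the masses and angular momenta. We show that three or more non-rotating black holes can be glued with arbitrary masses and positions. For $n=3$ the spins may be arbitrary too, unless the points lie on a circle. The conditions which remain are necessary whenever the metric converges to the de~Sitter metric with finitely many derivatives, with no rate assumed. They disappear after an arbitrarily small change of the conformal structure at infinity. The main step in the construction is to cancel the obstruction to gluing by boosting each black hole while keeping its endpoint fixed.
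\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq3$. By a vacuum metric we mean a Lorentzian metric $g$ in dimension $n+1$ with
\begin{equation}\label{EqEin}
\Ric(g)-ng=0.
\end{equation}
Any positive cosmological constant can be scaled to this value; for $n=3$ it is $\Lambda=3$. The model solution is de~Sitter space. Its expanding half, with the future conformal boundary $\tau=0$ attached, is
\[
M=[0,2)_\tau\times\Sph^n,\qquad g_\dS=\tau^{-2}\bigl(-d\tau^2+(1+\tau^2/4)^2g_{\Sph^n}\bigr).
\]
The Schwarzschild--de~Sitter (SdS) metric of mass $m$ is
\begin{equation}\label{EqSdS}
-\mu\,dt^2+\mu^{-1}dr^2+r^2g_{\Sph^{n-1}},\qquad \mu=1-2mr^{2-n}-r^2.
\end{equation}
It is subextremal if $\mu$ has two distinct positive roots. Its region $r\gg1$ can be viewed as the far field of a black hole which tends to a single point of $\pa M$.

Hintz \cite{Hin21} proved for $n=3$ that SdS black holes of masses $m_i$ can be glued into points $p_i\in\Sph^3$, with the metric approaching $g_\dS$ elsewhere at the rate $\tau^3$, provided that
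\begin{equation}\label{EqHintz}
\sum_{i=1}^N m_ip_i=0\in\R^4.
\end{equation}
Our first result gives the exact range in which this conclusion holds. In particular, no condition is needed for $N\geq3$.

\begin{thm}\label{ThmISdS}
Let $p_1,\ldots,p_N\in\Sph^n$ be distinct, and let $m_1,\ldots,m_N>0$. Suppose that $N\geq3$, or that $N=2$ and $m_1=m_2$. Then there is a vacuum metric $g$ near $\pa M\setminus\{p_1,\ldots,p_N\}$ such that:
\begin{enumerate}
\item near $p_i$, $g$ is isometric to the SdS metric of mass $m_i$. If $m_i$ is subextremal, the spacetime extends to contain future complete event and cosmological horizons of this black hole;
\item $\tau^2g$ is smooth down to $\pa M\setminus\{p_1,\ldots,p_N\}$, and $\tau^2(g-g_\dS)=\cO(\tau^n)$ there.
\end{enumerate}
In the remaining cases there is no such metric. This stays true if \textup{(2)} is weakened to the requirement that $g-g_\dS$ and its first $\lfloor n/2\rfloor+3$ covariant derivatives tend to zero as $\tau\to0$, locally uniformly away from the $p_i$.
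\end{thm}

The precise meaning of (1) is given in Definition~\ref{DefContain}. For Kerr--de~Sitter (KdS) black holes, \cite[Theorem~4.4]{Hin21} imposes ten scalar conditions. For $N\geq3$, at most one of them is needed.

\begin{thm}\label{ThmIKdS}
Let $n=3$ and $N\geq3$. Prescribe distinct points $p_i\in\Sph^3$, masses $m_i\neq0$, and spin vectors $\mathbf a_i\in T_{p_i}\Sph^3$. If the $p_i$ do not lie on a circle, then the KdS black holes with these parameters can be glued into de~Sitter space as in Theorem~\textup{\ref{ThmISdS}}. If they lie on a circle, with unit tangent field $\mathbf t$, then this is possible if and only if
\[
\sum_{i=1}^N\frac{m_i\,\langle\mathbf a_i,\mathbf t(p_i)\rangle}{(1+|\mathbf a_i|^2)^2}=0.
\]
\end{thm}

Both results are special cases of Theorem~\ref{ThmMain}. That theorem gives a necessary and sufficient condition for all $n$, all $N$, all rotation parameters, and all closed locally conformally flat boundaries. The configurations which it excludes can still be realized if the conformal boundary is not exactly round.

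\begin{thm}\label{ThmIFree}
Any $N\geq1$ KdS black holes can be glued into any distinct points of $\Sph^n$ so that the resulting vacuum metric equals $g_\dS$ near the complement in $\pa M$ of arbitrarily small neighborhoods of these points. Its boundary metric can be taken arbitrarily $\CI$-close to $g_{\Sph^n}$.
\end{thm}

The same holds with any asymptotically de~Sitter vacuum spacetime as the background; see Theorem~\ref{ThmFree}.

Hintz showed that \eqref{EqHintz} is necessary if the SdS metrics are inserted in one particular way and $g-g_\dS$ decays like $\tau^3\log\tau$ \cite[Theorem~3.4]{Hin21}. He left open the sharp hypothesis for this conclusion. We show that for his way of inserting them, \eqref{EqHintz} follows from convergence of $g$ to $g_\dS$ at no rate, and that it does not follow from $\eps$-closeness for any $\eps>0$. See Remarks~\ref{RmkHintz} and~\ref{RmkSharp}.

Our spacetimes consist of a neighborhood of the conformal boundary together with the attached black holes. We make no claim about their far past. We also do not know whether the number $\lfloor n/2\rfloor+3$ can be lowered.

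\subsection{Gluing constructions and their obstructions}

The closest earlier work is \cite{Hin21}, whose reduction of the gluing problem to a linear divergence equation we use throughout. Verlemann \cite{Ver25} extended it to the Einstein--Maxwell system, again under \eqref{EqHintz}. Both papers remove the balance conditions only by allowing an additional singular point on the boundary. Other constructions of many black holes with $\Lambda>0$ include the gluing of small black holes into initial data \cite{Hin22}, and static configurations, found numerically in \cite{DGSW23} and constructed in \cite{LR26,McC26}. The latter two add small black holes at equilibrium positions. In our results the masses are not small and the positions are free.

Cancelling a finite-dimensional obstruction by varying the parameters of a Kerr end, including its boost, goes back to Corvino--Schoen \cite{CS06} and Chru\'sciel--Delay \cite{CD03}. Here the masses, spins and endpoints are all prescribed, and the question is how much the remaining freedom can cancel. Theorem~\ref{ThmIFree} relies on the principle that gluing is unobstructed in the absence of symmetries \cite{BCS05,CIP05}. It is an analogue at the conformal boundary of obstruction-free gluing \cite{CR22,MOT23}.

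\subsection{Charges at the conformal boundary; boosts}

By Friedrich's work \cite{Fri86a} and its extensions \cite{FG12,RSR18,Hin24}, a vacuum metric asymptotic to $g_\dS$ is determined by a transverse traceless (TT) tensor $k$ on $\Sph^n$. A black hole is a point singularity of $k$. The fluxes of $k$ through a small sphere around it, paired with conformal Killing fields $V$, are its de~Sitter charges (cf.\ \cite{ANS11}). Gluing is possible exactly when the total charge vanishes.

An SdS metric placed in de~Sitter space has two singular points on $\Sph^n$. In \cite{Hin21} they are $p_i$ and $-p_i$. Only a neighborhood of $p_i$ is used in the gluing, so the second point can be moved by an isometry of de~Sitter space which fixes $p_i$. We call this a boost. It changes neither the mass nor the spin, but we show that it changes the charge by an \emph{arbitrary} linear function of $V(p_i)$. Thus only those $V$ which vanish at all the $p_i$ can obstruct the gluing, and for $N\geq3$ there are few or none.

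For the converse, the weak decay hypothesis does not provide a tensor $k$, so we have to construct one. An energy estimate in Gaussian coordinates produces a smooth conformal boundary. The rigidity of $1$-quasiregular maps identifies it with the given one. The decay then improves to $\tau^n$ in the new coordinates.

\subsection{Outline of the paper}

In \S\ref{SPre} we collect what we need about scattering data. In \S\ref{SGlue} we state the general theorem, carry out the gluing, and deduce Theorems~\ref{ThmISdS} and~\ref{ThmIKdS}. Necessity is proved in \S\ref{SNec}, and Theorem~\ref{ThmIFree} in \S\ref{SFree}.

\section{Asymptotically de Sitter metrics and their scattering data}\label{SPre}

\subsection{Uniformly degenerate metrics; de Sitter space}

Let $X$ be an $n$-manifold, identified with the boundary of $M=[0,1)_\tau\times X$. All metrics are defined near some open subset of $X$. As in \cite{MM87,Hin21}, we measure tensors on $M$ by their components in the frame $\tau\pa_\tau,\tau\pa_{x^j}$, and we call derivatives along this frame \emph{0-derivatives}. Statements such as $g-g'\in\tau^n\CI$ refer to these components. Bounds on 0-derivatives are equivalent to bounds on covariant derivatives with respect to the metric $g_X$ below.

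A metric is in \emph{normal form} if $g=\tau^{-2}(-d\tau^2+h_\tau)$ with $h_\tau$ a family of Riemannian metrics on $X$. Let $g$ be a vacuum metric with $\tau^2g$ smooth and nondegenerate, and fix a metric $h$ in the conformal class induced on $X$. Solving a noncharacteristic eikonal equation puts $g$ into normal form with $h_0=h$, by a diffeomorphism fixing $X$ pointwise \cite{GL91,FG12}.

If $h$ is locally conformally flat, with Schouten endomorphism $\mathsf P$, then
\begin{equation}\label{EqgX}
g_X=\tau^{-2}\Bigl(-d\tau^2+h\bigl((1+\tfrac12\tau^2\mathsf P)^2\,\cdot\,,\cdot\bigr)\Bigr)
\end{equation}
has constant curvature $1$, and it is the only such metric in normal form with $h_0=h$ \cite[Chapter~7]{FG12}. For $\Sph^n$ it is $g_\dS$, and for $\R^n$ it is $\tau^{-2}(-d\tau^2+dx^2)$. By uniqueness, a conformal diffeomorphism between open subsets of two such boundaries extends to an isometry of the metrics \eqref{EqgX} which is smooth up to the boundary.

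\subsection{The scattering problem}

For a metric in normal form we allow $h_\tau$ to have an expansion in powers of $\tau$ and, for even $n$, of $\tau^n\log\tau$. Its \emph{data} are $h=h_0$ and the $h$-trace-free part of the coefficient of $\tau^n$.

\begin{thm}[\cite{Fri86a} for $n=3$; \cite{FG12,RSR18,Hin24} in general]\label{ThmScat}
There is a 1-form $D(h)$, given by a universal differential expression in $h$ and zero for odd $n$, with the following property. Let $k$ be a trace-free symmetric 2-tensor on a Riemannian manifold $(X,h)$. A vacuum metric in normal form with data $(h,k)$ exists near $X$ if and only if $\dv_hk=D(h)$. Its germ along any open subset of $X$ is determined by the data on that subset. The coefficients of $\tau^j$ for $j<n$, and the trace of the coefficient of $\tau^n$, depend only on $h$. If $n$ is odd or $h$ is locally conformally flat, then $h_\tau$ is smooth.
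\end{thm}

Let $h$ be locally conformally flat, and denote the data of $g_X$ by $(h,k_X)$. For a TT tensor $k$, let $g[k]$ be the solution with data $(h,k_X+k)$. Then
\begin{equation}\label{Eqgk}
g[k]-g_X-\tau^{n-2}k\in\tau^{n+1}\CI,\qquad g[k]-g_X\in\tau^n\CI.
\end{equation}

We write $W$ for the Weyl tensor. Consider a vacuum metric $-dt^2+e^{2t}\gamma_t$ and put $\kappa=\frac12\gamma_t^{-1}\pa_t\gamma_t$, so that $\Id+\kappa$ is the shape operator of the level sets of $t$. The Riccati, Gauss and Codazzi equations give
\begin{gather}
\pa_t\kappa+2\kappa+\kappa^2=-W(\cdot,\pa_t)\pa_t,\label{EqRiccati}\\
\pa_t\kappa+n\kappa+(\tr\kappa)(\Id+\kappa)=-e^{-2t}\gamma_t^{-1}\Ric(\gamma_t),\qquad \dv_{\gamma_t}\kappa=d\tr\kappa.\label{EqADM}
\end{gather}
Since $g_X$ has $W=0$, \eqref{Eqgk} and \eqref{EqRiccati} with $\tau=e^{-t}$ show that the Weyl tensor of $g[k]$ satisfies
\begin{equation}\label{EqWeyl}
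W\in\tau^n\CI,\qquad \tau^{-n}W(\cdot,\tau\pa_\tau)\tau\pa_\tau\big|_{\tau=0}=-\tfrac{n(n-2)}2\,h^{-1}k.
\end{equation}

\begin{lemma}\label{LemmaLead}
Let $g$ be a vacuum metric with $g-g_X\in\tau^n\CI$. Define its \emph{leading term} $k$ as the trace-free part of the restriction of $\tau^{2-n}(g-g_X)$ to $TX$ at $\tau=0$. Then $k$ is TT, and $g$ is isometric to $g[k]$ by a diffeomorphism fixing $X$ pointwise.
\end{lemma}

\begin{proof}
Let $f$ be a function and $Z$ a vector field on $X$. Pulling back by $(\tau,x)\mapsto(\tau+f\tau^{n+1},x+\tau^{n+1}Z)$ changes $g$, modulo $\tau^{n+1}\CI$, by
\[
\tau^{n-2}\bigl(-2nf\,d\tau^2+2(n+1)\,d\tau\,Z^\flat-2fh\bigr).
\]
This leaves $k$ unchanged, and we can choose $f,Z$ to remove the $d\tau$ components of $g-g_X$ at order $\tau^n$. The eikonal equation then has a solution $\tau+\cO(\tau^{n+2})$. So the passage to normal form is the identity modulo $\cO(\tau^{n+2})$ and changes $g$ only by an element of $\tau^{n+1}\CI$. Now apply Theorem~\ref{ThmScat}.
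\end{proof}

\subsection{The divergence equation}

Let $\conf(X)$ denote the space of conformal Killing fields. On a connected manifold, such a field is determined by its germ at one point. On a connected open subset of $\R^n$ it has, by Liouville's theorem, the form
\begin{equation}\label{EqCKV}
v+Bx+S_w(x),\qquad S_w(x)=2(w\cdot x)x-|x|^2w,\quad v,w\in\R^n,\ B\in\R\,\Id\oplus\so(n).
\end{equation}
If $k$ is TT and $V\in\conf(X)$, then $k(V,\cdot)$ is divergence free. Its flux through a hypersurface is unchanged by $(h,k)\mapsto(\lambda^2h,\lambda^{2-n}k)$. This is also how leading terms transform when $\tau$ is replaced by $\lambda\tau$.

\begin{thm}[Delay \cite{Del12}; see also {\cite[\S3.1]{Hin21}}]\label{ThmDelay}
Let $\Omega$ be a relatively compact, smoothly bounded domain in a Riemannian manifold $(X,h)$ of dimension $n\geq3$. Let $f$ be a smooth 1-form with compact support in $\Omega$ such that $\int_\Omega f(V)\,|dh|=0$ for all $V\in\conf(\Omega)$. Then $f=\dv_hk$ for a smooth trace-free symmetric 2-tensor $k$ on $X$ with support in $\bar\Omega$.
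\end{thm}

\section{Multi-Kerr--de Sitter spacetimes}\label{SGlue}

\subsection{Kerr--de Sitter metrics; parameterization}

We use the Kerr--Schild form of Gibbons--L\"u--Page--Pope \cite{GLPP05}; see \cite{HHOY07} for a proof of \eqref{EqEin} in all dimensions. On $([0,\infty)\times\R^n,g_{\R^n})$, with $g_{\R^n}=\tau^{-2}(-d\tau^2+dx^2)$ as in \eqref{EqgX}, introduce static coordinates in $|x|>\tau$ by
\[
t=-\tfrac12\log(|x|^2-\tau^2),\qquad \varrho=|x|/\tau,\qquad \omega=x/|x|.
\]
Let $A\in\so(n)$ and $\nu=\lfloor n/2\rfloor$. Choose orthonormal coordinates in which the vector field $Ax$ is $\sum_{j\leq\nu}a_j\pa_{\phi_j}$, where $(\omega_j,\phi_j)$ are the polar coordinates of $\omega$ in the $j$-th coordinate plane. For odd $n$, let $\omega_{\nu+1}$ be the last component of $\omega$ and put $a_{\nu+1}=0$. For large $\varrho$, define $r>0$ and $\mu_j^2$ by
\[
(r^2+a_j^2)\mu_j^2=(1+a_j^2)\varrho^2\omega_j^2,\qquad \sum_j\mu_j^2=1,
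\]
and put $\Sigma=\sum_j\mu_j^2/(r^2+a_j^2)$. The KdS metric with parameters $m,A$ is
\begin{gather*}
g_{m,A}=g_{\R^n}+\frac{2m}{H}\ell^2,\qquad H=r^{n-2\nu}\,\Sigma\prod_{j\leq\nu}(r^2+a_j^2),\\
\ell=\sum_j\frac{\mu_j^2}{1+a_j^2}(dt-a_j\,d\phi_j)+\frac{r^2\Sigma}{1-r^2}\,dr.
\end{gather*}
For $A=0$ it is isometric to \eqref{EqSdS}. For $n=3$, $A$ is the cross product with the spin vector $\mathbf a$. The next lemma is due to Mars and Pe\'on-Nieto \cite{MP21}.

\begin{lemma}\label{LemmaKdS}
Near $\R^n\setminus\{0\}$ we have $g_{m,A}-g_{\R^n}\in\tau^n\CI$, with leading term
\[
k_{m,A}=2m|\xi|^{-n-2}\bigl((\xi\cdot dx)^2-\tfrac1n|\xi|^2dx^2\bigr),\qquad \xi=x+Ax.
\]
\end{lemma}

\begin{proof}
The quotient $r/\varrho$ is smooth in $(\varrho^{-1},\omega)$. Its value at $\tau=0$ is $\Xi=(1+\sum a_j^2\omega_j^2)^{1/2}=|\xi|/|x|$. Hence $\varrho^{2-n}H$ is smooth with boundary value $\Xi^{n-2}$. The 1-form $\ell$ is smooth, and its $dr$ term is a multiple of $d\tau$ at $\tau=0$. So its restriction to the boundary is
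\[
\Xi^{-2}\Bigl(dt-\sum_j a_j\omega_j^2\,d\phi_j\Bigr)=-|\xi|^{-2}\,\xi\cdot dx.
\]
Thus $\tau^{2-n}(g_{m,A}-g_{\R^n})$ restricts to $2m|\xi|^{-n-2}(\xi\cdot dx)^2$.
\end{proof}

A \emph{black hole datum} on $(X,h)$ is a triple $b=(p,m,A)$ with $p\in X$, $m\neq0$ and $A\in\so(T_pX)$. A \emph{chart} at $p$ is a conformal diffeomorphism $\varphi$ from a ball $\{|x|<\delta\}\subset\R^n$ onto a neighborhood of $p$, with $\varphi(0)=p$. We use $d\varphi(0)$ to regard $A$ as an element of $\so(n)$.

\begin{definition}\label{DefContain}
A metric $g$ \emph{contains} $b$, with chart $\varphi$, if there is an isometry from $g_{m,A}$, on a neighborhood of $\{\tau=0,\ 0<|x|<\delta\}$, to $g$, which is a diffeomorphism up to the boundary and restricts to $\varphi$ there.
\end{definition}

If $g-g_X\to0$ at the boundary, it is no restriction to ask that $\varphi$ be a chart. Indeed, the boundary map of such an isometry is then conformal, and by Liouville's theorem it extends to a chart if it tends to $p$ as $x\to0$.

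Extending $\varphi$ to an isometry from $g_{\R^n}$ to $g_X$, we transport $g_{m,A}$ to a metric $g_{b,\varphi}$ near the punctured image of $\varphi$. Its leading term is the TT tensor
\[
k_{b,\varphi}=\varphi_*(\lambda^{2-n}k_{m,A}),\qquad\text{where }\varphi^*h=\lambda^2dx^2.
\]
By Lemma~\ref{LemmaLead}, $g[k_{b,\varphi}]$ contains $b$ with chart $\varphi$.

\subsection{Gluing theorem}

Define the energy and the angular momentum of $b$ by
\[
\cE(b)=\frac{m\,\bigl(\tr\bigl[(\Id-A^2)^{-1}\bigr]-1\bigr)}{\det(\Id+A)},\qquad
\cJ(b)=\frac{m\,A(\Id-A^2)^{-1}}{\det(\Id+A)}\in\so(T_pX).
\]
For $A=0$ these are $(n-1)m$ and $0$. For $n=3$ they are $2m_{\rm eff}$ and $m_{\rm eff}A$, where $m_{\rm eff}=m/(1+|\mathbf a|^2)^2$ is the effective mass of \cite{Hin21}.

\begin{definition}\label{DefWeak}
Black hole data $b_1,\ldots,b_N$ at distinct points $p_i$ are \emph{weakly balanced} if
\begin{equation}\label{EqWeak}
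\sum_{i=1}^N\Bigl(\tfrac1n\cE(b_i)\dv V(p_i)-\tr\bigl(\cJ(b_i)\nabla V(p_i)\bigr)\Bigr)=0
\end{equation}
for all $V\in\conf(X)$ which vanish at $p_1,\ldots,p_N$.
\end{definition}

At a zero of $V$, the endomorphism $\nabla V$ is independent of the connection. So this condition depends only on the conformal class.

\begin{thm}\label{ThmMain}
Let $(X,h)$ be a closed, connected, locally conformally flat manifold of dimension $n\geq3$. Let $b_1,\ldots,b_N$ be black hole data at distinct points, and put $\cP=\{p_1,\ldots,p_N\}$. The following are equivalent.
\begin{enumerate}
\item The $b_i$ are weakly balanced.
\item There is a vacuum metric $g$ near $X\setminus\cP$ which contains all $b_i$ and satisfies $g-g_X\in\tau^n\CI$.
\item There is a vacuum metric $g$ near $X\setminus\cP$, smooth in $\tau>0$ and containing all $b_i$, such that $g-g_X$ and its 0-derivatives of order at most $\lfloor n/2\rfloor+3$ tend to zero as $\tau\to0$, locally uniformly in $X\setminus\cP$.
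\end{enumerate}
\end{thm}

Clearly (2) implies (3). We prove that (1) implies (2) in \S\ref{SsConc}, and that (3) implies (1) in \S\ref{SNec}.

\subsection{The obstruction and the effect of a boost}

For $V\in\conf(X)$, define the \emph{charge}
\[
Q_{b,\varphi}(V)=\frac{n}{2|\Sph^{n-1}|}\int_S k_{b,\varphi}(V,\mathbf n)\,d\sigma,
\]
where $S$ is any sphere $\varphi(\{|x|=\text{const}\})$ and $\mathbf n$ is its outward unit normal.

\begin{lemma}\label{LemmaCharge}
If $\varphi^*V=v+Bx+S_w$ as in \eqref{EqCKV}, then
\begin{equation}\label{EqCharge}
Q_{b,\varphi}(V)=\tfrac1n\cE(b)\tr B-\tr(\cJ(b)B).
\end{equation}
In particular, if $V(p)=0$, then $Q_{b,\varphi}(V)$ is the term of $b$ in \eqref{EqWeak}, for every chart $\varphi$.
\end{lemma}

\begin{proof}
By conformal invariance we may integrate $k_{m,A}(\varphi^*V,x)$ over the unit sphere of $\R^n$. The terms $v$ and $S_w$ give odd integrands. Put $R=(\Id+A)^{-1}$, so that $x=R\xi$. On the unit sphere $\xi\cdot x=1$ and $x\cdot Bx=\frac1n\tr B$, hence
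\[
k_{m,A}(Bx,x)=f(\xi),\qquad f(\xi)=2m|\xi|^{-n-2}\bigl(\xi\cdot BR\xi-n^{-2}|\xi|^2\tr B\bigr).
\]
Since $f$ is homogeneous of degree $-n$, we have $\int_{\Sph^{n-1}}f(R^{-1}x)\,d\sigma=\det R\int_{\Sph^{n-1}}f\,d\sigma$. Therefore
\[
Q_{b,\varphi}(V)=m\det R\,\bigl(\tr(BR)-\tfrac1n\tr B\bigr).
\]
Inserting $R=(\Id-A^2)^{-1}-A(\Id-A^2)^{-1}$, where the first term is symmetric and the second is skew, gives \eqref{EqCharge}.
\end{proof}

For $c\in\R^n$, let $\sigma_c$ be the time-one flow of $S_c$. It is defined near $0$ and fixes $0$, and $d\sigma_c(0)=\Id$. Thus $\varphi\circ\sigma_c$ is another chart at $p$, on a smaller ball, which assigns the same matrix to $A$. These are the boosts of the introduction.

\begin{lemma}\label{LemmaBoost}
With $v=(\varphi^*V)(0)$ we have
\[
Q_{b,\varphi\circ\sigma_c}(V)=Q_{b,\varphi}(V)-2\,v\cdot\bigl(\cE(b)\Id+2\cJ(b)\bigr)c.
\]
The matrix $\cE(b)\Id+2\cJ(b)$ is invertible.
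\end{lemma}

\begin{proof}
The pullback $\sigma_c^*$ acts on the fields \eqref{EqCKV} as $\exp([S_c,\cdot])$, and $[S_c,\cdot]$ raises the degree of homogeneity by one. So the linear part $Bx$ changes by
\[
[S_c,v]=-2\bigl((c\cdot v)\Id+vc^T-cv^T\bigr)x.
\]
The formula now follows from \eqref{EqCharge} and the skew symmetry of $\cJ(b)$.

If $\cE(b)\neq0$, skew symmetry also gives invertibility. If $\cE(b)=0$, the positive definite matrix $(\Id-A^2)^{-1}$ has trace $1$, so $1$ is not one of its eigenvalues. Then $A$ is invertible, and so is $\cJ(b)$.
\end{proof}

\subsection{Conclusion of the construction}\label{SsConc}

\begin{proof}[Proof of \textup{(1)}$\Rightarrow$\textup{(2)} in Theorem~\textup{\ref{ThmMain}}]
Start with any charts $\varphi_i$ at $p_i$. By Lemma~\ref{LemmaCharge}, the functional $\sum_iQ_{b_i,\varphi_i}$ on $\conf(X)$ vanishes on the kernel of the evaluation map $V\mapsto(V(p_1),\ldots,V(p_N))$. It is therefore of the form $V\mapsto\sum_i\alpha_i(V(p_i))$ with $\alpha_i\in T^*_{p_i}X$. By Lemma~\ref{LemmaBoost}, a boost of $\varphi_i$ subtracts $\alpha_i(V(p_i))$ from the $i$-th charge. After these boosts,
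\begin{equation}\label{EqTotal}
\sum_{i=1}^NQ_{b_i,\varphi_i}(V)=0\qquad\text{for all }V\in\conf(X).
\end{equation}

Choose $\delta>0$ so that the balls $\varphi_i(\{|x|\leq2\delta\})$ are defined and disjoint. Let $\chi_i$ be supported in the $i$-th ball and equal to $1$ near $\varphi_i(\{|x|\leq\delta\})$. Put
\[
\Omega=X\setminus\bigcup_i\varphi_i(\{|x|\leq\delta\}),\qquad k_0=\sum_i\chi_ik_{b_i,\varphi_i}.
\]
Then $f=\dv_hk_0$ has compact support in $\Omega$. Every $V\in\conf(\Omega)$ has the form \eqref{EqCKV} on each annulus $\delta<|x|<2\delta$, so it extends to an element of $\conf(X)$. By the divergence theorem, $\int_\Omega f(V)\,|dh|$ is a constant multiple of the sum in \eqref{EqTotal}, and hence vanishes.

Theorem~\ref{ThmDelay} gives a trace-free $k_1$ supported in $\bar\Omega$ with $\dv_hk_1=f$. The tensor $k=k_0-k_1$ is TT on $X\setminus\cP$ and equals $k_{b_i,\varphi_i}$ on $\varphi_i(\{0<|x|<\delta\})$. Let $g=g[k]$. It satisfies $g-g_X\in\tau^n\CI$ by \eqref{Eqgk}. By the uniqueness in Theorem~\ref{ThmScat}, it agrees with $g[k_{b_i,\varphi_i}]$ near the $i$-th punctured ball, so it contains $b_i$.
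\end{proof}

\begin{rmk}[Horizons]\label{RmkHor}
As in \cite[Remark~3.3]{Hin21}, the rest of each black hole can be attached. For subextremal SdS, let $r_-<r_+$ be the roots of $\mu$. Let $\beta(r)$ be smooth, equal to $-1$ near $(0,r_-]$ and to $1$ near $[r_+,\infty)$. Substituting $dt=dt_*+\beta\mu^{-1}dr$ turns \eqref{EqSdS} into
\[
-\mu\,dt_*^2-2\beta\,dt_*\,dr+(1-\beta^2)\mu^{-1}dr^2+r^2g_{\Sph^{n-1}},
\]
which is smooth for all $r>0$. We normalize $t_*=-\log|x|$ on the conformal boundary. For $0<\delta'<\delta/2$, the region $\{t_*>-\log\delta'\}$ contains future complete halves of both horizons, and it meets the conformal boundary in $\{0<|x|<\delta'\}$.

Restrict $g$ to a thin collar over $X\setminus\bigcup_i\varphi_i(\{|x|\leq\delta'/2\})$, and attach these regions along the isometries of Definition~\ref{DefContain}. The result is Hausdorff, because the isometries extend to the closures of the overlaps in the collar. It is a vacuum spacetime with conformal boundary $X\setminus\cP$. For subextremal KdS with $n=3$, one uses the function $t_*$ of \cite[\S3.2]{HV18} in the same way.
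\end{rmk}

\begin{rmk}
If $X$ is not conformal to the round sphere, then all $V\in\conf(X)$ are Killing fields of one metric in the conformal class \cite{LF71,Oba71}. So $\dv V$ vanishes at the zeros of $V$, and \emph{every} collection of SdS black holes is weakly balanced, even a single one.
\end{rmk}

\subsection{The round sphere}

Identify $p\in\Sph^n$ with the null ray through $\hat p=(1,p)\in\R^{1,n+1}$, so that $\conf(\Sph^n)=\so(1,n+1)$. For $N\geq2$, the span $L$ of $\hat p_1,\ldots,\hat p_N$ is Lorentzian. Its null rays form the smallest round subsphere containing $\cP$. For $p$ in this subsphere, the map
\[
\iota_p\colon L^\perp\to T_p\Sph^n,\qquad (s,u)\mapsto u-sp,
\]
is an isometry onto the normal space of the subsphere at $p$.

\begin{prop}\label{PropSphere}
On $\Sph^n$, a single black hole is never weakly balanced. For $N\geq3$, the data are weakly balanced if and only if
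\begin{equation}\label{EqSphere}
\sum_{i=1}^N\iota_{p_i}^*\cJ(b_i)\iota_{p_i}=0\in\so(L^\perp).
\end{equation}
For $N=2$, they are weakly balanced if and only if \eqref{EqSphere} holds and $\cE(b_1)=\cE(b_2)$.
\end{prop}

\begin{proof}
For $N=1$, every element of $\R\,\Id\oplus\so(n)$ occurs as $\nabla V(p_1)$, and $\cE(b_1)$ and $\cJ(b_1)$ are not both zero by Lemma~\ref{LemmaBoost}.

In general, $V$ vanishes at $p_i$ if and only if $V\hat p_i=\lambda_i\hat p_i$ for some $\lambda_i\in\R$. Then $\nabla V(p_i)$ is the map induced by $V-\lambda_i\Id$ on $\hat p_i^\perp/\R\hat p_i\cong T_{p_i}\Sph^n$. Since $\langle\hat p_i,\hat p_j\rangle\neq0$ for $i\neq j$, skew symmetry of $V$ gives $\lambda_i+\lambda_j=0$.

If $N\geq3$, this forces all $\lambda_i$ to vanish. So the fields vanishing on $\cP$ are exactly the $V\in\so(L^\perp)$. For these, $\nabla V(p_i)=\iota_{p_i}V\iota_{p_i}^*$, and \eqref{EqWeak} becomes \eqref{EqSphere}. If $N=2$, there is in addition the generator of $\so(L)$. It has $\nabla V(p_i)=-\lambda_i\Id$ with $\lambda_1=-\lambda_2\neq0$, and gives $\cE(b_1)=\cE(b_2)$.
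\end{proof}

For SdS black holes $\cJ=0$ and $\cE=(n-1)m$. So Theorem~\ref{ThmISdS} follows from Theorem~\ref{ThmMain}, Proposition~\ref{PropSphere} and Remark~\ref{RmkHor}.

For $n=3$ and $N\geq3$, we have $\so(L^\perp)=0$ unless $\cP$ lies on a circle. In that case $L^\perp$ is a plane, and $\iota_{p_i}^*\cJ(b_i)\iota_{p_i}$ is the component of the angular momentum vector along the circle. This gives Theorem~\ref{ThmIKdS}.

\section{Necessity of the weak balance condition}\label{SNec}

By Lemma~\ref{LemmaCharge}, the following result completes the proof of Theorem~\ref{ThmMain}.

\begin{thm}\label{ThmNec}
Let $g$ be as in Theorem~\textup{\ref{ThmMain}(3)}, containing $b_i$ with chart $\varphi_i$. Then \eqref{EqTotal} holds.
\end{thm}

\begin{rmk}\label{RmkHintz}
The metrics glued in \cite{Hin21} correspond to the stereographic charts from the antipodes $-p_i$. In these charts the Christoffel symbols of $g_{\Sph^n}$ vanish at $0$, so $B=\nabla V(p_i)$ in \eqref{EqCharge} for all $V$. Testing with gradients of linear functions and with rotations, \eqref{EqTotal} becomes
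\[
\sum_i\cE(b_i)p_i=0\in\R^{n+1},\qquad \sum_i\cJ(b_i)=0\in\so(n+1).
\]
For $n=3$ these are the balance conditions of \cite{Hin21}. Theorem~\ref{ThmNec} shows that, for these charts, they are necessary without any rate of decay.
\end{rmk}

Fix $\delta>0$ so that the balls $\varphi_i(\{|x|\leq4\delta\})$ are disjoint and lie in the regions of Definition~\ref{DefContain}. Put $\Omega_j=X\setminus\bigcup_i\varphi_i(\{|x|\leq j\delta\})$ for $j=1,2,3$. Let $\eps(\tau)$ be the sum of $\tau$ and of the supremum, over $(0,\tau]\times\bar\Omega_1$, of the 0-derivatives of $g-g_X$ of order at most $\lfloor n/2\rfloor+3$. Thus $\eps(\tau)\to0$ as $\tau\to0$. Below, $\tau_0>0$ is sufficiently small.

\subsection{Gaussian coordinates}

For $y\in\Omega_2$, let $t\mapsto\Psi(t,y)=(\tau(t,y),F_t(y))$ be the future directed unit speed $g$-geodesic which leaves $(\tau_0,y)$ orthogonally to $\{\tau=\tau_0\}$. Denote its velocity by $T$.

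\begin{lemma}\label{LemmaGeo}
The map $\Psi$ is defined on $[0,\infty)\times\Omega_2$ and is a local diffeomorphism, so $\Psi^*g=-dt^2+e^{2t}\gamma_t$. The maps $F_t$ are local diffeomorphisms within distance $C\tau_0$ of the identity, and they converge uniformly to a map $F$. As $t\to\infty$ we have, uniformly,
\begin{equation}\label{EqAlmostConf}
\tau\to0,\qquad T+\tau\pa_\tau\to0,\qquad F_t^*h=\lambda_t^2(1+o(1))\gamma_t,\quad\text{where }\lambda_t=e^t\tau(t,\cdot).
\end{equation}
\end{lemma}

\begin{proof}
Write $T=-T^0\tau\pa_\tau+T'$ with $T'$ tangent to the level sets of $\tau$, and measure $T'$ with $g_X$. Initially $|T'|\leq C\eps(\tau_0)$. As long as $|T'|\leq1$, the $g_X$-acceleration of the curve is $\cO(\eps(\tau))$, and $T^0=(1+|T'|^2)^{1/2}+\cO(\eps(\tau))$. The field $-\tau\pa_\tau$ is geodesic for $g_X$, and the shape operator of the level sets is $\Id+\cO(\tau^2)$. Hence
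\[
\tfrac12\tfrac d{dt}|T'|^2=-(1+\cO(\tau^2))\,T^0|T'|^2+\cO(\eps(\tau))|T'|,\qquad \tfrac{d\tau}{dt}=-T^0\tau,\qquad |\pa_tF_t|_h\leq C\tau|T'|.
\]
By a continuity argument the geodesic exists for all $t\geq0$, with $|T'|\leq C\eps(\tau_0)$ and $\tau\leq\tau_0e^{-t/2}$. It follows that $|T'|\to0$ uniformly, that $F_t$ converges uniformly, and that $F_t$ stays within $C\tau_0$ of the identity.

In \eqref{EqRiccati}, both the right hand side and the initial value of $\kappa$ are $\cO(\eps(\tau_0))$. So $\kappa$ stays small and there are no focal points. Finally, $d\Psi$ maps $(T_y\Omega_2,e^{2t}\gamma_t)$ isometrically onto $T^\perp$. In the frame $\tau\pa_\tau,\tau\pa_{x^j}$, this space is close to the tangent space of the level set of $\tau$, and the difference tends to zero as $t\to\infty$. Since also $g-g_X\to0$, the remaining claims follow.
\end{proof}

The next lemma is a version of the local stability of de~Sitter space \cite{Fri86b,Rin08} in the gauge we need. The use of the constraints to close the energy estimate in a parallel frame follows Fournodavlos--Smulevici \cite{FS21}.

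\begin{lemma}\label{LemmaReg}
On a connected neighborhood $\Omega$ of $\bar\Omega_3$ there is a smooth Riemannian metric $\gamma$ such that $\gamma_t-\gamma$ and $\kappa=\frac12\gamma_t^{-1}\pa_t\gamma_t$ are $\cO(e^{-t})$ in $\mathcal C^l(\Omega)$ for every $l$.
\end{lemma}

\begin{proof}
Fix $y_0\in\bar\Omega_3$, and let $z$ be $h$-normal coordinates at $y_0$ divided by $\tau_0$. Apply the Gram--Schmidt process to the $\pa_{z^a}$ at $t=0$, and transport the resulting frame $e_1,\ldots,e_n$ parallelly along $\pa_t$. Let $\kappa_{IJ}$ be the frame components of $\kappa$. With repeated indices summed, put
\[
\Gamma_{IJB}=g(\nabla_{e_I}e_J,e_B)=-\Gamma_{IBJ},\qquad \theta=\kappa_{II},\qquad \zeta_J=\Gamma_{CJC}.
\]
Write $\equiv$ for equality modulo quadratic forms in $(\kappa,\Gamma)$ with constant coefficients. The Ricci tensor of the slices is $\equiv e_C\Gamma_{IJC}-e_I\zeta_J$, so their scalar curvature is $\equiv-2e_I\zeta_I$. We have
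\begin{equation}\label{EqSystem}
\begin{aligned}
\pa_t\kappa_{IJ}+n\kappa_{IJ}+\theta\delta_{IJ}&\equiv-e_C\Gamma_{IJC}+e_I\zeta_J,&\qquad e_I\kappa_{IJ}&\equiv e_J\theta,\\
\pa_t\Gamma_{IJB}+\Gamma_{IJB}&\equiv e_J\kappa_{IB}-e_B\kappa_{IJ},& e_I\zeta_I&\equiv(n-1)\theta,\\
\pa_t\theta+2\theta&\equiv0.
\end{aligned}
\end{equation}
The first line is \eqref{EqADM}. The equation for $\Gamma$ equates $g(R(\pa_t,e_I)e_J,e_B)$ with $g(R(e_J,e_B)\pa_t,e_I)$, and the one beside it is the Hamiltonian constraint. The last equation is the trace of \eqref{EqRiccati}.

Put $U=e^t(\kappa,\Gamma)$ and $Z_I=e^te_I=Z_I^a\pa_{z^a}$. Since $[\pa_t,e_I]=-e_I-\kappa_{IJ}e_J$, we have
\begin{equation}\label{EqFrame}
\pa_tZ_I^a=-e^{-t}(e^t\kappa_{IJ})Z_J^a.
\end{equation}
For a multi-index $\alpha$, let a tilde denote the application of $e^t\pa_z^\alpha$, and put
\[
\mathfrak e_\alpha=|\tilde\kappa|^2+\tfrac12|\tilde\Gamma|^2+n\tilde\theta^2.
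\]
Apply $e^t\pa_z^\alpha$ to \eqref{EqSystem}, and contract the three evolution equations with $\tilde\kappa$, $\frac12\tilde\Gamma$ and $n\tilde\theta$. The first order terms add up to $e^{-t}$ times
\[
-Z_C(\tilde\kappa_{IJ}\tilde\Gamma_{IJC})+\tilde\kappa_{IJ}Z_I\tilde\zeta_J.
\]
Up to commutators and quadratic terms, the two constraints give
\[
\tilde\kappa_{IJ}Z_I\tilde\zeta_J=Z_I(\tilde\kappa_{IJ}\tilde\zeta_J-\tilde\theta\tilde\zeta_I)+(n-1)e^t\tilde\theta^2.
\]
We obtain
\begin{equation}\label{EqEnergy}
\tfrac12\pa_t\mathfrak e_\alpha+(n-1)|\tilde\kappa|^2+2\tilde\theta^2=e^{-t}\bigl(Z_IY_I+\cO(|\pa_z^\alpha U|\,|f_\alpha|)\bigr).
\end{equation}
Here $Y_I=\tilde\kappa_{IJ}\tilde\zeta_J-\tilde\theta\tilde\zeta_I-\tilde\kappa_{JC}\tilde\Gamma_{JCI}=\cO(\mathfrak e_\alpha)$, and $f_\alpha$ consists of the terms $\pa_z^\alpha(U\otimes U)$ and $[\pa_z^\alpha,Z_I]U$.

Integrate \eqref{EqEnergy} over the shrinking balls $B_t=\{|z|\leq1+Ke^{-t}\}$. For a constant $K$ depending only on $n$, the boundary terms have a favorable sign as long as $|Z-\Id|\leq\frac12$. Put
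\[
N_s(t)=\sum_{|\alpha|\leq s}\int_{B_t}\bigl(\mathfrak e_\alpha+|\pa_z^\alpha(Z-\Id)|^2\bigr)dz.
\]
The Moser product and commutator estimates hold uniformly on the balls $B_t$. Together with \eqref{EqFrame} they give
\begin{equation}\label{EqGronwall}
N_s'\leq C_se^{-t}\bigl(1+\|U\|_{\mathcal C^1(B_t)}+\|Z\|_{\mathcal C^1(B_t)}\bigr)N_s.
\end{equation}

Let $s_0=\lfloor n/2\rfloor+2>n/2+1$. At $t=0$, derivatives in $z$ are 0-derivatives, and $U$ involves one derivative of $g$. Hence $N_{s_0}(0)\leq C\eps(\tau_0)^2$, uniformly in $y_0$. By Sobolev embedding and a continuity argument, \eqref{EqGronwall} keeps $N_{s_0}$ small for all $t\geq0$. Then \eqref{EqGronwall} shows that every $N_s$ is bounded. So on $|z|\leq1$ we have $\kappa=\cO(e^{-t})$ with all derivatives, and by \eqref{EqFrame} the frame $Z$ converges at the same rate to a smooth frame. Since $Z$ is orthonormal for $\gamma_t$, covering $\bar\Omega_3$ by finitely many such balls finishes the proof.
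\end{proof}

\subsection{Identification of the conformal boundary}

\begin{lemma}\label{LemmaConf}
The map $F\colon\Omega\to X$ is a smooth local diffeomorphism with $F^*h=\lambda^2\gamma$ for a smooth $\lambda>0$. Along a sequence $t\to\infty$, we have $dF_t\to dF$ and $\lambda_t\to\lambda$ almost everywhere.
\end{lemma}

\begin{proof}
We use Reshetnyak's compactness argument for quasiregular maps; see \cite{IM01}. Work on a small ball which, together with its images under all $F_t$, lies in one conformal chart of $X$. Regard $F_t$ as a map into $\R^n$. Its Jacobian $J(F_t)$ with respect to $\gamma$ is positive, since $F_0$ is the identity. Normalize the Hilbert--Schmidt norm so that $J(G)\leq|dG|^n$ for all maps $G$, with equality exactly where $dG$ is zero or conformal and orientation preserving. By \eqref{EqAlmostConf} and Lemma~\ref{LemmaReg},
\[
|dF_t|^n\leq(1+o(1))J(F_t).
\]

Let $\chi\geq0$ be a test function. Integration by parts and the boundedness of $F_t$ give
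\[
\int\chi^nJ(F_t)\leq C\int\chi^{n-1}|d\chi|\,|dF_t|^{n-1}.
\]
By H\"older's inequality, $F_t$ is bounded in $W^{1,n}_{\rm loc}$, and so it converges weakly to $F$. Jacobians are weakly continuous in $W^{1,n}_{\rm loc}$ as distributions, and norms are weakly lower semicontinuous. Hence
\[
\int\chi|dF|^n\leq\liminf\int\chi|dF_t|^n\leq\limsup\int\chi|dF_t|^n\leq\int\chi J(F)\leq\int\chi|dF|^n.
\]
Equality holds throughout. Thus $|dF|^n=J(F)$ almost everywhere, that is, $F$ is $1$-quasiregular. By uniform convexity, $dF_t\to dF$ in $L^n_{\rm loc}$.

A nonconstant $1$-quasiregular map between smooth Riemannian manifolds of dimension $n\geq3$, with connected domain, is a smooth conformal local diffeomorphism; see \cite[\S4]{LS14} and the references there. The map $F$ is not constant, as it is within $C\tau_0$ of the identity. A subsequence of $dF_t$ converges almost everywhere, and then so does $\lambda_t$ by \eqref{EqAlmostConf}.
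\end{proof}

\subsection{The leading term; conclusion of the proof}

\begin{lemma}\label{LemmaTT}
There is a smooth TT tensor $k$ on $(\Omega,\gamma)$ such that the Weyl tensor of $\Psi^*g$ satisfies
\[
\lim_{t\to\infty}e^{nt}W(\cdot,\pa_t)\pa_t=-\tfrac{n(n-2)}2\gamma^{-1}k.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{LemmaConf}, $\gamma$ is locally conformally flat. Shrink $\Omega$ slightly, and let $-dt^2+e^{2t}\hat\gamma_t$ be the metric \eqref{EqgX} for $\gamma$, with $\tau=e^{-t}$. Its tensor $\hat\kappa$ is $\cO(e^{-2t})$. Put $\eta=\kappa-\hat\kappa$. All estimates below hold in $\mathcal C^l$ for every $l$.

Suppose $\eta=\cO(e^{-at})$ for some $a>0$. By Lemma~\ref{LemmaReg} this holds for $a=\frac12$. Integrating
\[
\pa_t(\gamma_t-\hat\gamma_t)=2\gamma_t\eta+2(\gamma_t-\hat\gamma_t)\hat\kappa
\]
from $t=\infty$ gives $\gamma_t-\hat\gamma_t=\cO(e^{-at})$. Subtracting the evolution equations \eqref{EqADM} for the two metrics, we get
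\begin{equation}\label{EqEta}
\pa_t\eta+n\eta+(\tr\eta)\Id=\cO(e^{-(a+1)t}).
\end{equation}
The operator $\eta\mapsto n\eta+(\tr\eta)\Id$ has the eigenvalue $n$ on trace-free endomorphisms and $2n$ on multiples of $\Id$. So if $a+1<n$, we can replace $a$ by $a+1$. After finitely many steps $a=n-\frac12$. Then \eqref{EqEta} shows that $e^{nt}\eta$ converges in $\CI$ to a trace-free limit $\eta_\infty$, and that $e^{nt}\pa_t\eta\to-n\eta_\infty$.

Since $(\gamma_t-\hat\gamma_t)\hat\kappa=o(e^{-nt})$, the first display shows that $\gamma\eta_\infty$ is symmetric. For the same reason, the difference of the two Codazzi equations in \eqref{EqADM} gives $\dv_\gamma\eta_\infty=0$. Finally, the difference of the two equations \eqref{EqRiccati} gives $e^{nt}W(\cdot,\pa_t)\pa_t\to(n-2)\eta_\infty$. Put $k=-\frac2n\gamma\eta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThmNec}}]
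Let $k_i=k_{b_i,\varphi_i}$ and $S_i=\varphi_i(\{|x|=3\delta\})$. Near the $i$-th punctured ball, $g$ is isometric to $g[k_i]$ by a diffeomorphism fixing the boundary pointwise. Both metrics tend to $g_X$, so at $\tau=0$ this diffeomorphism acts as the identity on the frame $\tau\pa_\tau,\tau\pa_{x^j}$. Hence the Weyl tensor of $g$ satisfies \eqref{EqWeyl} there, with $k_i$ in place of $k$.

For $y$ near $S_i$, the geodesic $\Psi(\cdot,y)$ eventually stays in this region. By \eqref{EqAlmostConf},
\[
e^{nt}W(\cdot,\pa_t)\pa_t=-\tfrac{n(n-2)}2\lambda_t^n\bigl(dF_t^{-1}\circ(h^{-1}k_i)\circ dF_t+o(1)\bigr).
\]
Lemmas~\ref{LemmaConf} and~\ref{LemmaTT} now give $k=\lambda^{n-2}F^*k_i$ near $S_i$, at first almost everywhere and then everywhere by continuity. Since $\gamma=\lambda^{-2}F^*h$, this is the transformation law under which fluxes are invariant.

Let $V\in\conf(X)$. Then $F^*V$ is a conformal Killing field of $\gamma$. By the divergence theorem on $\Omega_3$, the fluxes of $k(F^*V,\cdot)$ through the spheres $S_i$ add up to zero. The $i$-th flux is the integral over $F|_{S_i}$ of the closed $(n-1)$-form dual to $k_i(V,\cdot)$. For small $\tau_0$, the map $F|_{S_i}$ is homotopic to the inclusion of $S_i$ within the punctured ball. So the $i$-th flux equals $\frac2n|\Sph^{n-1}|\,Q_{b_i,\varphi_i}(V)$, and \eqref{EqTotal} follows.
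\end{proof}

\section{Gluing with a deformed conformal boundary}\label{SFree}

Theorem~\ref{ThmIFree} is the case $g_0=g_\dS$ of the following result.

\begin{thm}\label{ThmFree}
Let $(X,h_0)$ be any Riemannian manifold of dimension $n\geq3$, and let $g_0$ be a vacuum metric in normal form with data $(h_0,k_0)$. Let $b_1,\ldots,b_N$ be black hole data at distinct points $p_i$, and let $O_i$ be disjoint open neighborhoods of the $p_i$. Then there is a vacuum metric $g$ in normal form near $X\setminus\{p_1,\ldots,p_N\}$ which contains all $b_i$ and equals $g_0$ near $X\setminus\bigcup_iO_i$.

Its boundary metric $h$ is smooth on $X$, satisfies $h=h_0$ at the $p_i$, and can be taken arbitrarily $\mathcal C^1$-close to $h_0$. If $h_0$ is conformally flat near the $p_i$, then $h$ can be taken arbitrarily $\CI$-close to $h_0$, and the charts can be prescribed.
\end{thm}

We need an elementary localized form of the fact that generic metrics have no conformal symmetries \cite{BCS05}.

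\begin{lemma}\label{LemmaNoCKV}
Let $G\subset\R^n$ be open and connected. There are metrics on $G$ with no nonzero conformal Killing fields which are arbitrarily $\CI$-close to $dx^2$ and equal to it outside a compact subset of $G$.
\end{lemma}

\begin{proof}
Fix a norm on the finite-dimensional space \eqref{EqCKV}. Choose finitely many points $z_j\in G$ such that $\|V_0\|\leq C\sum_j|V_0(z_j)|$ on this space. For small $\rho>0$, let $\psi=\exp(-1/(\rho^2-|x-z_j|^2))$ on the ball $B_j=\{|x-z_j|<\rho\}$, and $\psi=0$ outside these balls. Consider $h_s=dx^2+s\psi\,(dx^1)^2$.

Let $\mathsf C$ be the Weyl tensor if $n\geq4$, and the Cotton tensor if $n=3$. The derivative of $\mathsf C(h_s)$ at $s=0$ is a constant coefficient operator applied to $\psi$. This operator is nonzero, as one sees on functions of $x^2$ alone, and so it is injective on compactly supported functions. Thus, for small $s>0$, $\mathsf C(h_s)$ does not vanish identically on any $B_j$. It is real analytic there, so its support is exactly $\bigcup_j\bar B_j$.

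The local flow of a conformal Killing field $V$ of $h_s$ preserves this support, so $V$ is tangent to each $\pa B_j$. On the connected set $G\setminus\bigcup_j\bar B_j$, it equals a field $V_0$ of the form \eqref{EqCKV}. Tangency gives $|V_0(z_j)|\leq C\rho\|V_0\|$ for all $j$. If $\rho$ was chosen small, then $V_0=0$, and hence $V=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{ThmFree}}]
The construction takes place inside each $O_i$ separately, so we drop the index. If $h_0$ is conformally flat near $p$, put $h_1=h_0$ and let $\varphi$ be any chart at $p$. Otherwise, let $\varphi$ be given by normal coordinates at $p$, and put $h_1=h_0+\chi(x/\rho)(dx^2-h_0)$, with $\chi$ a cutoff equal to $1$ near $0$. This metric is flat near $p$ and tends to $h_0$ in $\mathcal C^1$ as $\rho\to0$.

Choose $\delta>0$ and a coordinate ball $B\Subset O$ such that $\varphi$ is a chart for $h_1$ on $|x|<3\delta$, and $B$ contains $\supp(h_1-h_0)$ and $\varphi(\{|x|\leq2\delta\})$. Write $\varphi^*h_1=\lambda^2dx^2$, and replace $dx^2$ on $G=\{\delta<|x|<2\delta\}$ by a metric from Lemma~\ref{LemmaNoCKV}. Call the result $h$. The connected domain $\Omega=B\setminus\varphi(\{|x|\leq\delta\})$ contains $\varphi(G)$, so $\conf(\Omega,h)=0$.

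Let $k'$ be any smooth $h$-trace-free tensor on $X\setminus\{p\}$ which equals $k_0$ near $X\setminus B$ and $k_X+k_{b,\varphi}$ near $\varphi(\{0<|x|\leq\delta\})$. In these two regions $(h,k')$ are the data of vacuum metrics. So $\dv_hk'-D(h)$ has compact support in $\Omega$. By Theorem~\ref{ThmDelay}, it equals $\dv_hk''$ for a trace-free $k''$ supported in $\bar\Omega$. Let $g$ be the solution with data $(h,k'-k'')$. By the uniqueness in Theorem~\ref{ThmScat}, it equals $g_0$ near $X\setminus\bar B$ and contains $b$.
\end{proof}

\begin{rmk}\label{RmkSharp}
Take $g_0=g_\dS$. At $\tau=0$, the tensor $g-g_\dS$ reduces to $\tau^{-2}(h-g_{\Sph^n})$, and all its 0-derivatives of positive order vanish. So for every $\eps>0$, any black holes, with any charts, are contained in a vacuum metric for which $g-g_\dS$ and all its 0-derivatives have limits of size at most $\eps$. This includes the stereographic charts of Remark~\ref{RmkHintz}. Cutting off the diffeomorphisms of Lemma~\ref{LemmaLead}, one can even arrange $g=g_{b_i,\varphi_i}$ near the $p_i$. Thus convergence to zero in Theorems~\ref{ThmMain}(3) and~\ref{ThmNec} cannot be weakened to smallness.
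\end{rmk}

\end{document}
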